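# Localization length of weakly disordered ac-driven chains at high and low frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Floquet-Green localization length $\lambda$ of an Anderson chain in an ac electric field at weak disorder $W$, without expanding in the amplitude or the frequency $\omega$. For a suitable amplitude we prove that the weak-disorder limits of $W^2\lambda$ lie between $c/\omega$ and $C/\omega$ at low frequency. When one Floquet channel is open we obtain $\lambda$ in closed form. The formula corrects the Bessel renormalization law and shows that driving can increase $\lambda$ up to twice the previously proposed threshold frequency. For every $\omega\le1$ there are amplitudes and energies at which $\lambda\ge cW^{-4}$.

**PACS.** 72.15.Rn Localization effects – 73.20.Fz Weak or Anderson localization – 73.21.Hb Quantum wires

## 1 Introduction

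Since the work of Anderson [1] it has been known that disorder can trap a quantum particle. For a chain of band width $\Delta=4$ with site energies uniform in $[-W/2,W/2]$, the localization length at weak disorder is $\lambda_0\simeq24(4-E^2)/W^2$ [2]. At the band center it takes the anomalous value $105/W^2$ [3].

An ac field of amplitude $2v$ and frequency $\omega$ narrows the band of a clean chain to $\Delta|J_0(K)|$, where $K=2v/\omega$ [4]. Holthaus, Ristow and Hone argued that this narrowing also controls localization by disorder [5].

Martinez and Molina [6,7] defined a localization length $\lambda$ through the Floquet-Green function and computed it numerically. They confirmed the Bessel law at high frequency and concluded that driving can increase $\lambda$ only if $\omega<(\Delta+W)/2$. Their central observation was that the maximum of $\lambda$ over $v$ grows as $\omega$ is lowered. The model fitted in [6] takes the largest of $c/\omega$ exponentially distributed lengths, and so grows logarithmically.

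Later, Hatami *et al.* [8] used heuristic channel counting [9] to predict power-law growth for a different drive. Agarwal *et al.* [10] found numerically only a weak frequency dependence in a strongly driven insulator. The rigorous works [11] establish localization at strong disorder. We know of no earlier proof of the growth of $\lambda$, or of its rate.

Here we prove four results for the model and the definition of [7], at weak disorder.

1. The limit defining $\lambda$ exists and is the same for all sidebands.
2. At $K=\pi/2$ and low frequency, $\lambda$ is of exact order $1/(\omega W^2)$, Eq. (20). This is our main result.
3. With one open channel $\lambda$ has the closed form (17), (18). The frequency above which driving always reduces $\lambda$ is $\Delta$, rather than $\Delta/2$.
4. At special energies $\lambda\ge cW^{-4}$.

The expansion on symplectic frames, and a static analogue of our Eq. (15), are due to Schulz-Baldes [12]. For strips he obtained a one-sided bound, since the distribution of the wave over the channels was not controlled. Controlling that distribution is the main step in our second result. Limiting diffusions for static wires appear in [13], and finitely many closed channels were eliminated in [14]. That an ac field can cancel Born backscattering was noticed for continuum electrons by Kibis [15].

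Section 2 reduces the Floquet problem to its open channels. Section 3 identifies $1/\lambda$ with a Lyapunov exponent, and Section 4 expands this exponent in $W$. Section 5 treats high and low frequencies, Section 6 the special energies, and Section 7 concludes.

## 2 Floquet-Green operator and open channels

We set $\hbar=1$ and consider
$$H(t)=-\sum_j\big(|j+1\rangle\langle j|+|j\rangle\langle j+1|\big)+\sum_j(\epsilon_j+2vj\cos\omega t)\,|j\rangle\langle j|,$$
with independent $\epsilon_j$ uniform in $[-W/2,W/2]$. Averages are written $\mathbb E$.

Let $\theta=\omega t$. On $L^2(d\theta/2\pi)$, with basis $e_n=e^{-in\theta}$, define $D=E+i\omega\partial_\theta$ and $\Pi=e^{-iK\sin\theta}$. The substitution $\psi_j=e^{-iEt}\Pi^j\phi_j(\theta)$ gives
$$(\mathcal A\phi)_j\equiv D\phi_j+\Pi\phi_{j+1}+\Pi^*\phi_{j-1}=\epsilon_j\phi_j .\tag{1}$$
If $G=(\mathcal A-\epsilon)^{-1}$ on the sites $1,\dots,L$, the Floquet-Green components of [7] are
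$$G^{m,n}_{1L}=\langle\Pi^{-1}e_m,\;G_{1L}\,\Pi^{-L}e_n\rangle .$$

**Clean chain.** The plane waves of $\mathcal A\phi=0$ are $e^{ikj}u_k$, where
$$u_k(\theta)=\exp\frac i\omega\int_0^\theta[E+2\cos(k-K\sin s)]\,ds,\qquad E+2J_0\cos k\in\omega\mathbb Z,$$
and $J_0=J_0(K)$. We call the real solutions $\pm k_1,\dots,\pm k_N$ the open channels, with signs chosen so that $\nu_a=2J_0\sin k_a>0$. We assume throughout that $K>0$, $J_0\ne0$, $N\ge1$, and that $E$ is not one of the thresholds $\pm2J_0+\omega\mathbb Z$.

The overlaps of the $u_k$ are
$$F(k,k')=\langle u_k,u_{k'}\rangle=\int_0^{2\pi}\frac{d\theta}{2\pi}\exp\Big[\frac{4i}\omega\sin\frac{k-k'}2\int_0^\theta\sin\Big(\frac{k+k'}2-K\sin s\Big)ds\Big].\tag{2}$$

The current $\mathcal J_j(\psi,\phi)=-i(\langle\psi_{j-1},\Pi\phi_j\rangle-\langle\psi_j,\Pi^*\phi_{j-1}\rangle)$ satisfies
$$\mathcal J_{j+1}-\mathcal J_j=-i\big(\langle\psi_j,(\mathcal A\phi)_j\rangle-\langle(\mathcal A\psi)_j,\phi_j\rangle\big).\tag{3}$$
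The waves $\chi_a^\pm(j)=\nu_a^{-1/2}e^{\pm ik_aj}u_{\pm k_a}$ carry current $\pm1$, and by (3) they are mutually $\mathcal J$-orthogonal. For any $\phi$ define the amplitudes $z_a^\pm(j)=\pm\mathcal J_j(\chi_a^\pm,\phi)$. There is $\kappa>0$ such that, if $\mathcal A\phi=h$ and $\phi,h$ grow no faster than $e^{\kappa|j|/2}$, then
$$z_a^\pm(j+1)-z_a^\pm(j)=\mp i\langle\chi_a^\pm(j),h_j\rangle,\qquad
\phi_j=\sum_{a,\pm}z_a^\pm(j)\chi_a^\pm(j)+\sum_l\mathcal G(j-l)h_l,\tag{4}$$
with $\|\mathcal G(j)\|\le Ce^{-\kappa|j|}$.

The first identity is (3). For the second, the symbol $D+2\cos(k-K\sin\theta)$ is similar to $D+2J_0\cos k$. In a strip $|\mathrm{Im}\,k|\le\kappa$ its inverse therefore has only the simple poles $\pm k_a$. For finitely supported $\phi$, invert the Fourier transform along $\mathrm{Im}\,k=-\kappa$, and for sources at $l<j$ move the contour to $\mathrm{Im}\,k=\kappa$. The residues give the first sum and the line integrals give $\mathcal G$. General $\phi$ follow by truncation.

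**Weak disorder.** Put $h=\epsilon\phi$ and prescribe $z(j_0)$. Then (4) is a linear fixed-point equation. Its operator has norm $O(W)$ in the norm $\sup_je^{-\kappa'|j-j_0|}\|\phi_j\|$, for both $\kappa'=\kappa/4$ and $\kappa'=\kappa/2$.

Hence, for small $W$, the solutions of (1) that grow at most like $e^{\kappa|j|/2}$ form a $2N$-dimensional space, parametrized by $z(j)$ at any one site. They in fact grow at most like $e^{\kappa|j|/4}$, and we call them *slow*. The same contraction shows that if $(\mathcal A-\epsilon)\phi=h'$, then near $j$ the sequence $\phi$ differs from the slow solution with the same $z(j)$ by at most
$$C\sum_le^{-\kappa|j-l|/2}\|h'_l\|.\tag{5}$$
In particular, changing $\epsilon_{j+l}$ at fixed $z(j)$ changes a slow solution near $j$ by $O(We^{-\kappa|l|/4})|z(j)|$.

At the sites $j-1,j$ a slow solution is its plane-wave part plus a $\mathcal J$-orthogonal remainder of size $O(W)$. The matrix $\Omega$ of the conserved current is therefore $\Omega_0+O(W^2)$, where $\Omega_0=\mathrm{diag}(1,-1)$. We multiply $z(j)$ by $(\Omega_0^{-1}\Omega)^{1/2}$, which makes this matrix exactly $\Omega_0$.

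Time reversal, $\phi(\theta)\to\overline{\phi(-\theta)}$, preserves (1) and exchanges $\chi_a^+$ and $\chi_a^-$. Invariant solutions are described by $z=z^+=\overline{z^-}\in\mathbb C^N$. On them the step from $j$ to $j+1$ is a real symplectic map
$$M_j=\exp(\epsilon_jP_j+Q_j),\qquad P_jz=-i\big(A(j)z+B(j)\bar z\big),\tag{6}$$
$$A_{ab}(j)=\frac{F(k_a,k_b)}{\sqrt{\nu_a\nu_b}}e^{-i(k_a-k_b)j},\qquad B_{ab}(j)=\frac{F(k_a,-k_b)}{\sqrt{\nu_a\nu_b}}e^{-i(k_a+k_b)j}.$$
The Hermitian matrix $A$ describes forward scattering, and the symmetric matrix $B$ backscattering.

The Neumann series gives $Q_j=\sum_{l,m}\epsilon_{j+l}\epsilon_{j+m}Q_j^{lm}+O(W^3)$, with exponentially decaying coefficients. By (5), changing $\epsilon_{j+l}$ changes $Q_j$ by $O(W^2e^{-c|l|})$. The sequence $M_j$ is stationary up to conjugation by $\mathrm{diag}(e^{ik_aj})$.

Let $\sigma_L$ be the $N$th largest singular value of $M_{L-1}\cdots M_1$. Then $1\le\sigma_L\le e^{CWL}$. By subadditivity for exterior powers, $\gamma=\lim L^{-1}\mathbb E\ln\sigma_L$ exists. It is the smallest non-negative Lyapunov exponent.

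## 3 Existence of the localization length

We show that for small $W$ and all $m,n$,
$$\frac1\lambda\equiv-\lim_{L\to\infty}\frac1L\,\mathbb E\ln|G_{1L}^{m,n}(E)|=\gamma .\tag{7}$$
The definition in [7] is the case $m=n=0$.

**Upper bound on $G_{1L}$.** Let $\rho=1+\|G\|$. For unit vectors $f,f'$ put $\phi_j=G_{jL}f$ and $\psi_j=G_{j1}f'$, extended by zero. They solve (1) up to sources $O(\rho)$ at the two ends. By (5), their amplitudes obey
$$z(j+1)=M_jz(j)+O\big(\rho e^{-\kappa\min(j,L-j)/2}\big).$$
The slow solutions $\tilde\phi,\tilde\psi$ that match them at the midpoint thus have amplitudes $O(\rho)$ at both ends. By (3) and (5),
$$|\langle f',G_{1L}f\rangle|=|\mathcal J(\tilde\psi,\tilde\phi)|+O(\rho^2e^{-\kappa L/4}).$$

In the symplectic singular-value basis, the current pairs each expanding direction with a contracting one. The expanding components of $\tilde\phi,\tilde\psi$ at the left end are $O(\rho/\sigma_L)$. Hence $\|G_{1L}\|\le C\rho^2/\sigma_L$.

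The Floquet spectrum consists of $L$ ladders, which move rigidly when all $\epsilon_j$ are shifted together. Integrating along this direction of the cube gives $\mathrm{Prob}(\rho>x)\le C_WL^2/x$. So $\mathbb E\ln\rho=O(\ln L)$, which proves one half of (7).

**An absorbing chain.** Keep only the sites from $l=5$ to $r=L-4$, and replace $\epsilon_l,\epsilon_r$ by $-i$. Let $g$ be the resulting Green operator restricted to these two sites. The response $u$ to a source $h$ on them satisfies
$$\mathrm{Im}\langle u,h\rangle=\|u_l\|^2+\|u_r\|^2,\tag{8}$$
so $\|g\|\le1$.

Combining the $N$th singular direction with its partner gives a slow solution $\phi$ with current $-2$, of size $O(1)$ at $l$ and $O(\sigma_L)$ at $r$. It is the response to $h_l=(i+\epsilon_l)\phi_l-\Pi^*\phi_{l-1}$ and to a source $h_r=O(\sigma_L)$.

The quantity $\mathrm{Im}\langle x,h_l\rangle-\|x\|^2$ equals $-1$ for $x=\phi_l$. By (8) it is non-negative for $x=g_{ll}h_l$. Thus $\|g_{lr}h_r\|=\|\phi_l-g_{ll}h_l\|\ge c$, and
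$$\|g_{lr}\|\ge c/\sigma_L.\tag{9}$$

Any response $u$, extended by zero, has $z(l-1)=0$. Equation (5) and the equation at site $l$ then give
$$\|Du_l\|\le C\big(\|h_l\|+\|u_l\|+e^{-\kappa L/2}\|h\|\big).$$
The same holds at $r$ and for the adjoint problem. By (9), both $g$ and $\hat g=g_{lr}/\|g_{lr}\|$ remain bounded when multiplied by $D$ on either side. They therefore lie in a fixed compact set of Hilbert-Schmidt operators.

**Lower bound on each component.** On the ten sites $1,\dots,5$ and $L-4,\dots,L$, let $\hat G$ equal $g$ on $l,r$ and $(D+i)^{-1}$ on the others. Let $V=V_-\oplus V_+$ restore the bonds and true site energies of the left and right groups. On these sites $G=(1-\hat GV)^{-1}\hat G$. With $\hat G_-$ the left block of $\hat G$, the resolvent identity gives
$$\frac{L^{1/2}G^{m,n}_{1L}}{\|g_{lr}\|}=\big\langle f',\,(1-\hat G_-V_-)^{-1}\,\hat g\,V_+(1-\hat GV)^{-1}\hat f\big\rangle .\tag{10}$$
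Here $f'=\Pi^{-1}e_m$ sits at site 1, and $\hat f=L^{1/2}(D+i)^{-1}\Pi^{-L}e_n$ sits at site $L$.

The vectors $\hat f$ are precompact, because $|J_p(x)|\le Cx^{-1/2}$ for $|p|\le x/2$ and $\sum_pJ_p^2=1$. Their limits as $L\to\infty$ have Fourier coefficients proportional to $\cos(\text{const}-p\pi/2)/(E+p\omega+i)$. So $f'$, every $\hat f$ and every such limit has infinitely many nonzero coefficients.

Multiply (10) by $\det_2(1-\hat G_-V_-)\det_2(1-\hat GV)$. The product is an entire function of the ten site energies and depends continuously on $(g,\hat g,\hat f)$ [16]. We claim that it never vanishes identically, even for limiting data.

Set $\epsilon_l=\epsilon_r=-i$, and set the energies at sites $2,4,L-3,L-1$ to $-iy$. As $y\to\infty$ only the direct path contributes to (10) at order $y^{-4}$. Up to a nonzero factor, its residues in the four remaining energies are
$$\langle f',e_{p_1}\rangle\langle e_{p_1},\Pi^2e_{p_2}\rangle\langle e_{p_2},\Pi^2\hat g\Pi^2e_{p_3}\rangle\langle e_{p_3},\Pi^2e_{p_4}\rangle\langle e_{p_4},\hat f\rangle .$$
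Choose $p_2,p_3$ so that the middle factor is nonzero. Since $J_p(2K)\ne0$ for large $|p|$, suitable distant $p_1,p_4$ make the other factors nonzero. This proves the claim.

By Weierstrass preparation, the integral of $\ln|\cdot|$ over a fixed real cube is bounded below on any compact family of nonzero entire functions. The determinants are bounded above on the cube. With (9) this gives
$$\mathbb E\ln|G^{m,n}_{1L}|\ge-\mathbb E\ln\sigma_L-\tfrac12\ln L-C_W,$$
which completes the proof of (7).

## 4 Weak-disorder method

Apply $M_{j-1}\cdots M_1$ to the columns of an independent Haar unitary matrix, and call the result $Z_j$. Its columns span a Lagrangian plane, so $Z_j$ is a unitary $U_j$ times a real upper triangular matrix with positive diagonal. The diagonal entries grow with the $N$ largest Lyapunov exponents. The last column $\xi_j$ of $(Z_j^*)^{-1}$ is the last column of $U_j$ divided by the last diagonal entry. Hence
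$$\gamma=-\lim_{j\to\infty} j^{-1}\,\mathbb E\ln|\xi_j|.$$

Let $\Phi$ be either $-\ln|\xi|$ or a smooth function of $U$. Its derivatives along the vector fields $P_j$ and $Q_j^{lm}$ are smooth functions of $U$ alone. Resampling $\epsilon_j$ multiplies $Z_j$ on the left by $1+O(W^2)$. Resampling $\epsilon_{j+l}$ multiplies it by $1+O(We^{CW|l|})$. Taylor expansion of (6) therefore gives
$$\mathbb E[\Phi(Z_{j+1})-\Phi(Z_j)]=\frac{W^2}{12}\,\mathbb E(\mathcal L_j\Phi)(U_j)+O(W^3),\qquad\mathcal L_j=\tfrac12P_j^2+\sum_lQ_j^{ll}.$$

The operator $\mathcal L_j$ is a trigonometric polynomial in $j$, and we denote its mean by $\mathcal L$. Since $U_{j+1}-U_j=O(W)$, summation by parts shows that each oscillating term has mean $O(W)$. Let $\mu_W$ be a limit point of the laws of $U_j$ averaged over $j$. Then
$$\frac1\lambda=\frac{W^2}{12}\mu_W(\hat\gamma)+O(W^3),\qquad\mu_W(\mathcal Lf)=O(W),\qquad\hat\gamma=-\mathcal L\ln|\xi|,\tag{11}$$
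for each smooth function $f$ of $U$. Every limit point of $12/(W^2\lambda)$ as $W\to0$ is thus $\mu(\hat\gamma)$, for some probability measure $\mu$ such that
$$\mu(\mathcal Lf)=0\quad\text{for all smooth }f.\tag{12}$$

Call $E$ *non-resonant* if $\sum n_ak_a\notin2\pi\mathbb Z$ for all integers with $\sum|n_a|=2$ or $4$. All but countably many energies are non-resonant. Indeed, the analytic functions $dk_a/dE$ first diverge at different points as $E$ increases, so they are linearly independent.

At a non-resonant energy the mean over $j$ equals an average over independent phases $e^{ik_aj}$. Then $\mathcal L$ generates the Stratonovich equation $dZ=-i(dA\,Z+dB\,\bar Z)$ in a length variable $\ell$, together with diagonal phase rotations. The entries $dA_{ab}$ ($a<b$) and $dB_{ab}$ ($a\le b$) are independent circular complex Brownian increments, with variances per unit length
$$\alpha_{ab}=|A_{ab}|^2,\qquad\beta_{ab}=|B_{ab}|^2 .$$
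We shall apply $\mathcal L$ only to functions of the $|\xi_a|$. We therefore drop the phase rotations and set $\alpha_{aa}=0$.

The matrix $R=(Z^*)^{-1}Z^T=UU^T$ is unitary and satisfies $R\bar\xi=\xi$. In Stratonovich form,
$$d\xi=-i(dA+R\,d\bar B)\xi,\qquad dR=-i(dB+R\,d\bar B\,R+dA\,R+R\,dA^T).$$
Put $\Gamma_a=\sum_b\beta_{ab}$. The Itô form of the first equation is
$$d\xi_a=-i\big[(dA+R\,d\bar B)\xi\big]_a-\tfrac12\Big(\Gamma_a+\sum_b\alpha_{ab}\Big)\xi_a\,d\ell .\tag{13}$$
The drift of $|\xi|^2$ cancels, leaving the martingale
$$d|\xi|^2=2\,\mathrm{Im}(\xi^Td\bar B\,\xi).\tag{14}$$
In terms of the channel weights $p_a=|\xi_a|^2/|\xi|^2$, Itô's formula now gives
$$\hat\gamma=\tfrac12\sum_{a,b}(2-\delta_{ab})\beta_{ab}\,p_ap_b .\tag{15}$$

## 5 Frequency and amplitude dependence

### 5.1 High frequency and the one-channel regime

Suppose $|E|<2|J_0|<\omega-|E|$, so that $N=1$. Write $\sin k=(1-E^2/4J_0^2)^{1/2}$ and $F=\mathcal F_K(4\sin k/\omega)$, where
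$$\mathcal F_K(x)=\frac1\pi\int_0^\pi\cos[xS(\tau)]\,d\tau,\qquad S(\tau)=\int_0^\tau\sin(K\cos s)\,ds .\tag{16}$$
We claim that
$$\frac1\lambda=\frac{W^2F^2}{24(4J_0^2-E^2)}+O(W^3)\qquad(E\ne0),\tag{17}$$
$$\frac1\lambda=\frac{W^2I(F^2)}{48J_0^2}+O(W^3)\qquad(E=0),\tag{18}$$
where
$$I(x)=x\,\frac{\int_0^\pi\cos^2\vartheta\,(1+x\cos^2\vartheta)^{-1/2}d\vartheta}{\int_0^\pi(1+x\cos^2\vartheta)^{-1/2}d\vartheta}.$$

The substitution $\theta=\pi/2+\tau$ in (2) gives $|F(k,-k)|=|F|$. For $E\neq0$ the energy is non-resonant and (15) is constant, so (11) yields (17).

At $E=0$ we have $B(j)=(-1)^jF/\nu$ after a constant change of phase. With $\vartheta=\arg z$, averaging over even and odd $j$ gives
$$\mathcal L=\frac{\partial_\vartheta^2+F^2(\cos2\vartheta\,\partial_\vartheta)^2}{2\nu^2}+q\,\partial_\vartheta,\qquad\hat\gamma=\frac{F^2\cos^22\vartheta}{\nu^2},$$
where the constant $q$ comes from $Q_j$. The map $\phi_j(\theta)\to(-1)^j\overline{\phi_j(\theta+\pi)}$ sends $\epsilon$ to $-\epsilon$ and reverses the orientation of $\vartheta$, so $q=0$. The invariant density is then proportional to $(1+F^2\cos^22\vartheta)^{-1/2}$. By ellipticity, $\hat\gamma$ minus its mean has the form $\mathcal Lf$, and (11) gives (18).

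The Bessel law amounts to setting $F=1$. Since $|F|<1$, Eq. (17) shows that this law underestimates $\lambda$. The correction is governed by the mean square $\overline{S^2}=2\sum_{n=1,3,\dots}J_n(K)^2/n^2$, which is less than $1-J_0^2$.

This locates the threshold for delocalization. If $\omega\ge4$, at most one channel is open and $\mathcal F_K(x)^2\ge1-x^2\overline{S^2}>J_0^2$ for $x\le1$. By (17), every amplitude then reduces $\lambda$. The same follows from (18), because $I(x)/x$ is decreasing.

On the other hand, for $\omega>2+|E|$ and $E\ne0$, expansion of (17) gives
$$\lim_{W\to0}\frac\lambda{\lambda_0}=1+2K^2\Big(\frac{4-E^2}{\omega^2}-\frac1{4-E^2}\Big)+O(K^4).\tag{19}$$
Weak driving therefore increases $\lambda$ whenever $2+|E|<\omega<4-E^2$.

The effect persists at $E=0$. Differentiating the ratio of integrals gives $I'(1)\ge\frac34I(1)$, so weak driving increases $\lambda$ at least for $2<\omega<\sqrt{12}$. The criterion $\omega<(\Delta+W)/2$ of [7] thus fails at weak disorder, where the threshold is $\Delta$.

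### 5.2 Low-frequency delocalization

Take $K=\pi/2$, that is $v=\pi\omega/4$, and fix $\delta>0$. There are positive constants $c,C,\omega_0$, depending only on $\delta$, with the following property. For $\omega<\omega_0$ and every non-resonant $E$ at distance at least $\delta\omega$ from the thresholds,
$$\boxed{\ \frac c\omega\le\liminf_{W\to0}W^2\lambda\le\limsup_{W\to0}W^2\lambda\le\frac C\omega\ }\tag{20}$$

To prove this we show that $c\omega\le\mu(\hat\gamma)\le C\omega$ for every $\mu$ satisfying (12). Constants in this subsection do not depend on $\omega$. The difficulty is that the slow channels near the band edges have very large scattering rates.

Put $s_a=\sin k_a$. The numbers $\cos k_a$ are equally spaced with step $\omega/2J_0$. Hence $N$ is of order $1/\omega$, $s_a^2\ge c\omega$, and at most $Cs^2/\omega$ channels have $s_a\le s$. For positive decreasing $w$ it follows that
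$$\omega\sum_aw(s_a)\le C\int_0^1w(s)\,s\,ds.\tag{21}$$

**Upper bounds on the rates.** The phase in (2) is $x\Phi(\theta)$, with
$$x=\frac4\omega\sin\frac{k-k'}2,\qquad\Phi'=\sin(\bar k-K\sin\theta),\qquad\bar k=\frac{k+k'}2 .$$
For $K=\pi/2$ we have $|\Phi'(\pm\pi/2)|=|\cos\bar k|$. So wherever $|\Phi'|\le\frac12|\cos\bar k|$, we have $1-|\sin\theta|\ge|\cos\bar k|/\pi$, and hence $|\Phi''|\ge c|\cos\bar k|$.

The first and second derivative tests of van der Corput [17], applied on a bounded number of intervals, give
$$|F(k,k')|^2\le\frac{C}{|x\cos\bar k|}=\frac{C\omega}{2|\sin k-\sin k'|}.$$
Using (21) for the sum $\Gamma_a$, we obtain
$$\alpha_{ab}\le\frac{C\omega}{s_as_b|s_a-s_b|},\qquad\beta_{ab}\le\frac{C\omega}{s_as_b(s_a+s_b)},\qquad\Gamma_a\le Cs_a^{-5/4}.\tag{22}$$

**Lower bounds on the rates.** By the symmetry $k\to\pi-k$ we may take $k_a\le\pi/2$. Fix $\eta>0$ and let $k_b\in[\eta,\pi-\eta]$. The integral $F(k_a,-k_b)$ has exactly two stationary points, $\theta_1=\arcsin(\bar k/K)$ and $\pi-\theta_1$, both nondegenerate. Stationary phase gives
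$$|F(k_a,-k_b)|^2=\frac{\omega\,[1+\sin(\Theta/\omega)]}{4\pi\sin\frac{k_a+k_b}2\sqrt{K^2-\bar k^2}}+O_\eta(\omega^{3/2}),$$
$$\Theta=2\int_{\theta_1}^{\pi-\theta_1}[\cos(k_a-K\sin\theta)-\cos(k_b+K\sin\theta)]\,d\theta .$$

The derivative
$$\frac{\partial\Theta}{\partial\cos k_b}=-\frac2{s_b}\int_{\theta_1}^{\pi-\theta_1}\sin(k_b+K\sin\theta)\,d\theta$$
is analytic in $k_b\in(0,\pi)$ and diverges as $k_b\to0$, so it is not constant. For each integer $n\neq0$, the increment of $n\Theta/\omega$ between neighboring channels therefore stays away from $2\pi\mathbb Z$, except near finitely many values of $k_b$.

Summation by parts and Weyl's criterion show that $\Theta/\omega$ becomes equidistributed modulo $2\pi$ on each fixed interval of $k_b$. By compactness this is uniform in $k_a\in[0,\pi/2]$. Two facts follow for small $\omega$:

* **(a)** For each $a$, we have $\beta_{ab}\ge c\omega$ for at least 99% of the channels $b$.
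* **(b)** For every $\Lambda$ there is $s_*>0$ such that $\Gamma_a\ge\Lambda(1/s_a-1/s_*)$ for all $a$, once $\omega$ is small enough.

For (b), summing over $k_b\in[\eta,1]$ gives $s_a\Gamma_a\ge c\ln(1/\eta)$ when $k_a\le\eta$. We then take $\eta$ small and $s_*=\sin\eta$.

**The wave avoids the band edges.** Let $X=\sum_ap_as_a^{-3/2}$. By (15) and (22), $\hat\gamma\le C\omega X^2$. We show that $\mu(X^2)\le C$.

All expressions below are evaluated at $|\xi|=1$, and $[\,\cdot\,]$ denotes quadratic variation per unit length. By (14), $[|\xi|^2]=4\hat\gamma$.

The covariance $\mathsf C$ of $d\bar B\,\xi$ has entries $\mathsf C_{aa}=\sum_b\beta_{ab}p_b$ and $\mathsf C_{ab}=\beta_{ab}\xi_b\bar\xi_a$ for $a\ne b$. By the Cauchy-Schwarz inequality it is at most twice its diagonal part. Thus
$$\mathsf C\le C\,\mathrm{diag}(y_a),\qquad y_a=\sum_b\frac{\omega p_b}{s_as_b(s_a+s_b)}\le C\omega^{1/4}X.\tag{23}$$

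For $Y_w=\sum_aw_a|\xi_a|^2$ with $w_a=w(s_a)$, Eq. (13) gives
$$\mathcal LY_w=\sum_{a,b}\alpha_{ab}(w_a-w_b)p_b-\sum_aw_a\Gamma_ap_a+\mathrm{tr}(wR\,\mathsf CR^*).\tag{24}$$
Suppose $w$ is positive and decreasing while $s^{3/2}w$ is increasing. Then $w_a-w_b\le\frac32w_a(s_b-s_a)/s_b$ for $s_a<s_b$, so by (22) the first term is at most $C\sum w_ay_a$. Since $w_a$ and $y_a$ both decrease with $s_a$, von Neumann's trace inequality bounds the last term by the same sum, whatever the unitary $R$. Hence
$$\mathcal LY_w\le-\sum_aw_a\Gamma_ap_a+C\sum_aw_ay_a.\tag{25}$$

Now use the test function
$$f=\sum_{a,b}\frac{p_ap_b}{\sqrt{s_as_b}\,(s_a+s_b)}=\int_0^\infty\frac{Y_\tau^2}{|\xi|^4}\,d\tau,$$
where $Y_\tau$ is $Y_w$ for $w_\tau(s)=s^{-1/2}e^{-\tau s}$. Itô's formula and (14) give
$$\mathcal Lf\le\int_0^\infty\big(2Y_\tau\mathcal LY_\tau+3[Y_\tau]\big)d\tau+20\hat\gamma f .\tag{26}$$
The last term is at most $CX^2$, because $f\le C/\omega$.

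The first term equals twice the right-hand side of (24) with
$$w(s)=\sum_d\frac{p_d}{\sqrt{ss_d}\,(s+s_d)},$$
and (25) applies to this weight. By (b) and $2f\le X^{4/3}$,
$$2\sum_aw_a\Gamma_ap_a\ge\Lambda X^2-\Lambda X^{4/3}/s_* .$$
By (21),
$$\sum_aw_ay_a\le C\sum_{b,d}\frac{p_bp_d}{s_b\sqrt{s_d}}\int_0^\infty\frac{ds}{\sqrt s\,(s+s_b)(s+s_d)}\le CX^2,$$
since the integral equals $\pi/[\sqrt{s_bs_d}(\sqrt{s_b}+\sqrt{s_d})]$.

For the remaining term of (26),
$$[Y_w]\le2\sum_{s_a<s_b}\alpha_{ab}(w_a-w_b)^2p_ap_b+2\|\mathsf C\|\sum_aw_a^2p_a .$$
For $s_a<s_b$ we have $\int(w_\tau(s_a)-w_\tau(s_b))^2d\tau\le(s_b-s_a)/(s_a^2s_b)$. Using (22), (23) and $\omega\le Cs_a^2$,
$$\int_0^\infty[Y_\tau]\,d\tau\le C\sum_{s_a<s_b}\frac{\omega p_ap_b}{s_a^3s_b^2}+C\omega^{1/4}X\sum_a\frac{p_a}{s_a^2}\le CX^2 .$$

Altogether $\mathcal Lf\le-(\Lambda-C)X^2+\Lambda X^{4/3}/s_*$, with $C$ independent of $\Lambda$. Choose $\Lambda=C+1$. Then (12) and Hölder's inequality give
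$$\mu(X^2)\le(\Lambda/s_*)^3,\qquad\text{and so}\qquad\mu(\hat\gamma)\le C\omega .\tag{27}$$
This proves the left inequality in (20).

**The matching bound.** We now introduce a new small constant $\eta$ and a new large constant $\Lambda$. Call the channels with $s_a\ge\eta$ the bulk, and let $m(\xi)$ be their total weight. For small $\eta$ they make up at least 90% of all channels.

Let $B'$ be a symmetric matrix with independent circular Gaussian entries, of variance $\beta_{ab}$ when $a,b$ are both in the bulk and zero otherwise. The function $q(\xi)=\mathbb E|\xi^TB'\xi|^2$ satisfies $q\le2\hat\gamma$ and $q\le C_\eta\omega$.

Let $V$ be the unitary evolution generated by the forward noise alone, over an exponentially distributed length of mean $1/\Lambda$. Put $f(\xi)=\mathbb E\,q(V\xi)$. This is an average of squared moduli of quadratic polynomials, and it is invariant under the phases of the $\xi_a$. Therefore
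$$f=\sum_{a,b} f_{ab}|\xi_a|^2|\xi_b|^2,\qquad0\le f_{ab}\le C_\eta\omega .$$
There are four contributions to $\mathcal L(f/|\xi|^4)$.

*Forward scattering* contributes $\Lambda(f-q)$, by the resolvent equation.

*Damping by backscattering* contributes $-\sum f_{ab}(\Gamma_a+\Gamma_b)p_ap_b$. By (22), $\Gamma_a\le\Lambda/2+C\Lambda^{-1/5}s_a^{-3/2}$. This contribution is therefore at least $-\Lambda f-C_\eta\Lambda^{-1/5}\omega X$.

*Normalization* by $|\xi|^4$ involves only the backward noise, by (14). It contributes at least
$$-C_\eta\omega(\|\mathsf C\|\hat\gamma)^{1/2}\ge-C_\eta\omega^{13/8}X^{3/2}.$$

*Backward noise* is circular, so it contributes $4\,\mathbb E|(B'V\xi)^TVR\,d\bar B\,\xi|^2/d\ell$. Let $\mathsf C'(\xi)\le\mathsf C$ be the covariance of $B'\xi$. The contribution is at least
$$4\,\mathbb E\,\mathrm{tr}\big[\mathsf C'(V\xi)^T\,VR\,\mathsf C'(\xi)\,(VR)^*\big].$$
The diagonal and off-diagonal parts of $\mathsf C'$ have Hilbert-Schmidt norms at most $C_\eta\omega^{1/2}$ and $C_\eta\omega$. Up to an error $C_\eta\omega^{3/2}$, the trace is thus
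$$\sum_{a,b}|(VR)_{ab}|^2\,\mathsf C'_{aa}(V\xi)\,\mathsf C'_{bb}(\xi).$$

By (a) and Markov's inequality, $\mathsf C'_{bb}(\xi)\ge c\omega m(\xi)$ for at least $2N/3$ values of $b$, and likewise for $V\xi$. A doubly stochastic matrix has mass at least $N/3$ on the product of two such sets. The backward noise therefore contributes at least
$$c\omega\,m(\xi)\,\mathbb E\,m(V\xi)-C_\eta\omega^{3/2},$$
with $c$ independent of $\eta$ and $\Lambda$.

To bound the two bulk weights, let $w$ rise linearly from 0 at $s=\eta$ to 1 at $s=2\eta$, and be constant elsewhere. Then $m\ge Y_w\ge1-(2\eta)^{3/2}X$. By (22), the forward term in (24) is at least $-C_\eta$, so $\mathbb E\,m(V\xi)\ge Y_w-C_\eta/\Lambda$. Both weights lie in $[0,1]$, so their product is at least $1-2(2\eta)^{3/2}X-C_\eta/\Lambda$.

Add the four contributions and integrate, using (12) and (27). The terms $\Lambda f$ cancel, and
$$\frac{2\Lambda\,\mu(\hat\gamma)}\omega\ge c\Big(1-C\eta^{3/2}-\frac{C_\eta}\Lambda\Big)-C_\eta\Lambda^{-1/5}-C_\eta\omega^{1/2}.$$
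Choose first $\eta$ small, then $\Lambda$ large, then $\omega_0$ small. This gives $\mu(\hat\gamma)\ge c\omega$ and completes the proof of (20).

## 6 Energy dependence

Since $G^{m,n}(E+\omega)=G^{m+1,n+1}(E)$, Eq. (7) gives $\lambda(E+\omega)=\lambda(E)$. This periodicity was derived in [7] from the equality of the sideband decay rates, which (7) now establishes at weak disorder.

Within one period $\lambda$ can have very high peaks. We show that in the one-channel regime
$$F=0\quad\Longrightarrow\quad\lambda\ge cW^{-4}\ \text{ for small }W,\tag{28}$$
and that $F=0$ occurs for every $\omega\le1$.

If $F=0$, then $M_j$ is a rotation up to $O(W^2)$. With $\vartheta_j=\arg z(j)$,
$$\vartheta_{j+1}-\vartheta_j=-\epsilon_j/\nu+O(W^2),\qquad\ln\frac{|z(j+1)|}{|z(j)|}=\mathrm{Re}\big(b_je^{2ik_1j}e^{2i\vartheta_j}\big)+O(W^4).$$
Here $b_j=O(W^2)$ is stationary and inherits the locality of $Q_j$. So $b_j=\sum_{d\ge0}b_j^{(d)}$, where $b_j^{(d)}=O(W^2e^{-cd})$ depends only on $\epsilon_{j-d},\dots,\epsilon_{j+d}$.

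Resampling all $\epsilon_l$ with $l\ge j$ changes $\vartheta_j$ by $O(W^2)$. Thus $x_j=\mathbb Ee^{2i\vartheta_j}$ has increments $O(W^2)$. In the $d$th term insert
$$\vartheta_j=\vartheta_{j-d}-\nu^{-1}\sum_{j-d\le l<j}\epsilon_l+O(dW^2)$$
and factor the expectation. The error is $O((d+1)e^{-cd}W^4)$. Summing over $d$ gives, for large $j$,
$$\mathbb E\,b_je^{2i\vartheta_j}=b\,x_j+O(W^4),$$
with a constant $b=O(W^2)$. By summation by parts, $e^{2ik_1j}x_j$ has mean $O(W^2)$ over $j$. Hence $\gamma=O(W^4)$, which is (28).

It remains to find a zero of $F$. The first Fourier term of $S$ is $2J_1(K)\sin\tau$, and the rest has mean square at most $(1-J_0^2-2J_1^2-2J_2^2)/9$. At the first zero $K_0=2.4048\ldots$ of $J_0$, the tabulated values $J_1=0.519\ldots$ and $J_2=0.431\ldots$ make this less than $0.01$. Therefore
$$\mathcal F_{K_0}(3.7)\le J_0\big(7.4\,J_1(K_0)\big)+0.37<-0.40+0.37<0 .$$

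Given $\omega\le1$, choose $K$ so close to $K_0$ that $\mathcal F_K(3.7)<0$ and $0<4|J_0|<\omega$. As $E$ decreases from $2|J_0|$ to 0, exactly one channel is open and $4\sin k/\omega$ increases from 0 to $4/\omega>3.7$. Since $\mathcal F_K(0)=1$, the factor $F$ vanishes at some intermediate energy.

## 7 Conclusions

At weak disorder, the low-frequency delocalization observed in [6,7] is now a theorem with a sharp rate. A field of amplitude $v=\pi\omega/4$ multiplies the localization length by a factor of order $1/\omega$, which is the order of the number of open Floquet channels. The slowest-decaying wave avoids the band edges, and elsewhere each pair of channels is coupled by backscattering at a rate of at most order $\omega W^2$.

With one open channel, the field narrows the band and also reduces backscattering by the factor $F^2$. The second effect is missing from the Bessel law. It can dominate at frequencies up to the full band width, and at the zeros of $F$ it raises $\lambda$ from order $W^{-2}$ to at least order $W^{-4}$.

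In all these results $W\to0$ is taken at fixed frequency, and the error terms are not uniform in $\omega$. Equation (20) is proved for $K=\pi/2$ and for non-resonant energies, which excludes $E=0$. The limit $\omega\to0$ at fixed disorder, including the values $W=5$ and $10$ used in [7], is not settled here.
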